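\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection}{1ex}{}

\declaretheorem{theorem}
\declaretheorem[within=section]{lemma}
\declaretheorem[sibling=lemma,name=Proposition]{prop}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Frameworks with forced symmetry: a short proof\\
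for orientation-preserving crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malestein and Theran characterized the generic minimally rigid planar frameworks whose motions must keep an orientation-preserving crystallographic symmetry, with the lattice free to deform. We give a short, self-contained proof that treats all five groups together. The main step is that a stress on a generic circuit, multiplied edge by edge by the angular velocities of an infinitesimal motion, is again a stress. This takes one differentiation, and it replaces the matroid union, Dilworth truncation and tropical arguments of earlier work.
\end{abstract}

\section{Introduction}

A \emph{crystallographic framework} is a system of rigid bars, hinged at their ends, that repeats across the plane according to a crystallographic group $\Gamma$. Under \emph{forced symmetry} it may move only through $\Gamma$-symmetric positions, although its period lattice may change along the way. Malestein and Theran \cite{MT14} proved that, when $\Gamma$ preserves orientation, generic rigidity in this model is decided by counting edges in a finite quotient graph. We prove their theorem using only linear algebra, the product rule and the constant rank theorem.

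\subsection{Setup and combinatorial model}\label{sec:setup}
The model is that of \cite{MT14}. A framework consists of a graph $\tilde G$, a free action of $\Gamma$ on $\tilde G$ with finitely many vertex and edge orbits, and a $\Gamma$-invariant assignment $\ell$ of positive lengths to the edges. We identify the plane with $\C$. A \emph{realization} is a pair $(p,\Phi)$, where $p:V(\tilde G)\to\C$ and $\Phi$ is a discrete faithful representation of $\Gamma$ by rotations and translations, such that
\[
|p_w-p_v|=\ell_{vw}\qquad\text{and}\qquad p_{\gamma(v)}=\Phi(\gamma)p_v
\]
for all edges $vw$, vertices $v$ and elements $\gamma\in\Gamma$.

The realizations form a space $\mathcal R$ under pointwise convergence. An isometry $\psi$ of the plane sends $(p,\Phi)$ to the \emph{congruent} realization $(\psi\circ p,\psi\Phi\psi^{-1})$. A realization is \emph{rigid} if it is isolated modulo congruence, that is, if all nearby realizations are congruent to it. It is \emph{minimally rigid} if, in addition, deleting any one orbit of bars destroys rigidity.

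Let $G=(V,E)$ be the quotient $\tilde G/\Gamma$, with $n$ vertices and $m$ edges. Orient its edges, and choose a lift $\tilde v$ of each vertex $v$. An edge $e=vw$ then lifts to an edge from $\tilde v$ to $\gamma_e(\tilde w)$ for some $\gamma_e\in\Gamma$, called its \emph{color}. The pair $(G,\bgamma)$, with $\bgamma=(\gamma_e)_{e\in E}$, is the \emph{colored quotient}. It may have loops and parallel edges, and it need not be connected.

\subsection{Main theorem}
The following is \cite[Theorem 1]{MT14}. We recall the definition of $\Gamma$-colored-Laman graphs in Section~\ref{sec:laman} and that of genericity in Section~\ref{sec:generic}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\Gamma$ be any of the five orientation-preserving crystallographic groups of the plane. A generic realization of a $\Gamma$-crystallographic framework is minimally rigid exactly when the colored quotient $(G,\bgamma)$ is $\Gamma$-colored-Laman.
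\end{restatable}

\subsection{Infinitesimal rigidity and stresses}
Since $\Gamma$ preserves orientation, the vector along each bar is a \emph{complex}-linear function of the joints and the lattice. Theorem~\ref{thm:main} therefore reduces to a statement with no graph or group in it. Here and throughout, dimensions and codimensions are taken over $\R$.

\begin{restatable}{theorem}{formsthm}\label{thm:forms}
Let $(z_e)_{e\in E}$ be a finite family of complex-linear forms on a finite-dimensional complex vector space $X$, and put $K(F)=\bigcap_{e\in F}\ker z_e$. The differentials of the functions $|z_e|^2$ are linearly independent over $\R$ at some point of $X$ if and only if
\[
|F|\le \codim K(F)-1\qquad\text{for every nonempty }F\subseteq E.
\]
\end{restatable}

The idea of the proof is as follows. At a generic point, a minimal dependent set of bars carries a stress $(\omega_e)$ that is unique up to scale and has no zero entry. An infinitesimal motion turns each bar $e$ with some angular velocity $\theta_e$. Differentiating the equilibrium equation shows that $(\theta_e\omega_e)$ is also a stress. So all the bars turn at the same rate, and the count follows.

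\subsection{Roadmap and novelty}
Section~\ref{sec:groups} puts complex coordinates on the representations of $\Gamma$. Section~\ref{sec:graphs} identifies the sparsity function of \cite{MT14} with $\codim K(F)$. Section~\ref{sec:stresses}, which can be read on its own, proves Theorem~\ref{thm:forms}, and Section~\ref{sec:rigidity} deduces Theorem~\ref{thm:main}. Section~\ref{sec:directions} is a supplement that recovers the direction network theorem of \cite{MT14}.

The contribution is the proof of Proposition~\ref{prop:circuit}, and the resulting route to Theorem~\ref{thm:main}. That route requires no matroid axioms, submodularity, graph decompositions or induction. The theorems themselves are known, and the supporting steps adapt known arguments. Section~\ref{sec:groups} is a complex version of the coordinates in \cite[Section 2.2]{MT14}. Proposition~\ref{prop:kernel} is the count of collapsed realizations from \cite[Section 4.4]{MT14}, with equality in place of a lower bound. Lemma~\ref{lem:AR} follows Asimow and Roth \cite{AR78}. All of these are proved here.

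\subsection{History and related work}
For finite frameworks without symmetry, the characterization is due to Pollaczek-Geiringer \cite{PG27} and Laman \cite{L70}. Malestein and Theran settled $\Gamma=\Z^2$ in \cite{MT13} and the other four groups in \cite{MT14}. The latter proof builds a matroid on the group and then one on colored graphs, and decomposes graphs by matroid union. It then shows that certain direction networks collapse, using \cite{MT15} and a separate argument for half-turns. Tanigawa \cite{T15} treated the problem within a general theory of matroids on gain graphs. Like Lov\'asz and Yemini \cite{LY82}, he relies on Lov\'asz's theorem \cite{Lo77} that cutting a family of subspaces by a generic hyperplane represents its Dilworth truncation.

Bernstein \cite{B22} used tropical geometry to find the algebraic matroid of a Hadamard product of two linear spaces, and applied it to forced symmetry with a fixed representation. Theorem~\ref{thm:forms} amounts to his result for a linear space and its complex conjugate. It also follows from the formula of Draisma, Eggleston, Pendavingh, Rau and Yuen \cite{DEPRY} for the dimension of the amoeba of a linear space. Viewing squared lengths as products of two linear forms is central to \cite{B22}, where it is credited to \cite{CGGKLS}.

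The shortest earlier proof of Theorem~\ref{thm:forms} that we know is by Antolini, Dewar and Tanigawa \cite{ADT25}. They reduce the results of \cite{B22,DEPRY} to Lov\'asz's theorem, which expresses the rank as a minimum over partitions. The work then lies in that theorem, which is proved in their appendix and in \cite{RW19}. Section~\ref{sec:stresses} replaces both the reduction and Lov\'asz's theorem.

The two steps of our argument have antecedents. Equation~\eqref{eq:shared} is a first-order form of Connelly's theorem \cite{C05} that a stress of a generic framework is a stress of every equivalent framework; see also \cite{G23}. The quarter-turn that follows it is the classical device relating infinitesimal motions to parallel redrawings \cite{W96}. For ordinary planar frameworks, the conclusion that circuits are rigid is a familiar consequence of Laman's theorem. We are not aware of an earlier proof that obtains it by combining these two steps.

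\section{Groups and representations}\label{sec:groups}

\subsection{Crystallographic groups}
The five groups are $\Gamma_k=\Z^2\rtimes\Z/k\Z$ for $k=1,2,3,4,6$. Fix $\Gamma=\Gamma_k$ and put $\zeta=e^{2\pi i/k}$. Let $t_1,t_2$ be the standard basis of $\Z^2$, and let $r$ be the standard generator of $\Z/k\Z$. For $t\in\Z^2$ we have $rtr^{-1}=At$, where $A$ is the integer matrix
\[
A=\zeta I\quad(k=1,2),\qquad
A=\begin{pmatrix}0&-1\\1&\zeta+\bar\zeta\end{pmatrix}\quad(k=3,4,6).
\]
The edge counts involve three invariants of subgroups $H\le\Gamma$ and $M\le\Z^2$. The first is the translation subgroup $\Lambda(H)=H\cap\Z^2$. The other two are
\[
T(H)=\begin{cases}2&\text{if }H\le\Z^2,\\0&\text{otherwise,}\end{cases}
\qquad
\rep(M)=\begin{cases}2\rank M&\text{if }k=1,2,\\2\min(1,\rank M)&\text{if }k=3,4,6.\end{cases}
\]

\subsection{Complex coordinates for representations}
Define the complex vector space
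\[
L=\{\lambda\in\Hom(\Z^2,\C):\lambda(At)=\zeta\lambda(t)\text{ for all }t\in\Z^2\}.
\]
Each $\lambda\in L$ gives a representation $\Phi_\lambda$ of $\Gamma$ by isometries of $\C$, namely
\[
\Phi_\lambda(tr^s):\ \xi\longmapsto\zeta^s\xi+\lambda(t).
\]
It is discrete and faithful exactly when $\lambda(t_1)$ and $\lambda(t_2)$ are linearly independent over $\R$. We then call $\lambda$ \emph{nondegenerate}.

\begin{lemma}\label{lem:rep}
For $M\le\Z^2$, the subspace $\{\lambda\in L:\lambda|_M=0\}$ has codimension $\rep(M)$ in $L$. In particular, $\dim L=\rep(\Z^2)$. The nondegenerate $\lambda$ form a dense open subset of $L$.
\end{lemma}
\begin{proof}
For $k=1,2$ we have $L=\Hom(\Z^2,\C)$, and vanishing on $M$ imposes $\rank M$ independent complex conditions. For $k=3,4,6$ we have $t_2=At_1$ and $\zeta^2=(\zeta+\bar\zeta)\zeta-1$. Hence $L$ consists of the maps $at_1+bt_2\mapsto(a+b\zeta)\mu$ with $\mu\in\C$. Such a map is injective and nondegenerate unless $\mu=0$. The claims follow from these two descriptions.
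\end{proof}

\begin{lemma}\label{lem:normal}
Let $\Phi$ be a discrete faithful representation of $\Gamma$ by rotations and translations. There is an isometry $\psi_\Phi$ that conjugates $\Phi$ to some $\Phi_\lambda$. It can be chosen to depend continuously on $\Phi$, and to be the identity when $\Phi$ already has this form.
\end{lemma}
\begin{proof}
A rotation of infinite order generates a non-discrete group, so $\Phi(\Z^2)$ consists of translations. For $k=1$, take $\psi_\Phi$ to be the identity. For $k\ge2$, the isometry $\Phi(r)$ has order $k$, so it is a rotation through $\pm2\pi/k$ about a point $\xi_0$; for $k=2$ we take the sign $+$. The center is continuous in $\Phi$ and the sign is locally constant. Let $\psi_\Phi(\xi)$ be $\xi-\xi_0$ if the sign is $+$, and $\overline{\xi-\xi_0}$ otherwise. After conjugation, $r$ acts as multiplication by $\zeta$, and each $t\in\Z^2$ acts as translation by some $\lambda(t)$. The relation $rtr^{-1}=At$ gives $\lambda\in L$.
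\end{proof}

\section{Sparse colored graphs}\label{sec:graphs}

\subsection{$\Gamma$-colored-Laman graphs}\label{sec:laman}
For a walk $W$ in $G$, let $\rho(W)\in\Gamma$ be the product, in order, of the colors along $W$. An edge crossed backwards contributes the inverse of its color.

Consider a subgraph with edge set $F$, $n'$ vertices and $c$ connected components. Choose a base vertex $b_j$ in the $j$th component. Let $H_j\le\Gamma$ be the group of all $\rho(W)$, where $W$ is a closed walk at $b_j$ in the subgraph. Put
\[
\Lambda(F)=\Lambda(H_1)+\dots+\Lambda(H_c),\qquad
f(F)=2n'+\rep(\Lambda(F))-\sum_{j=1}^cT(H_j).
\]
An isolated vertex contributes $2-2=0$ to $f$, so we may always take the vertex set to be $V$. Proposition~\ref{prop:kernel} will show that $f$ does not depend on the base vertices. Set
\[
D=2n+\rep(\Z^2),\qquad N=D-T(\Gamma)-1.
\]
Thus $N=2n+3$ for $k=2$, and $N=2n+1$ otherwise. Following \cite[Section 3.4]{MT14}, we call $(G,\bgamma)$ \emph{$\Gamma$-colored-Laman} if $m=N$ and
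\begin{equation}\label{eq:sparse}
|F|\le f(F)-1\qquad\text{for every nonempty }F\subseteq E.
\end{equation}

\subsection{The sparsity function as a codimension}\label{sec:forms}
Let $X=\C^V\times L$, so that $\dim X=D$. For an edge $e=vw$ with color $\gamma_e=tr^s$ and a point $x=(p,\lambda)\in X$, define
\[
z_e(x)=\Phi_\lambda(\gamma_e)p_w-p_v=\zeta^sp_w+\lambda(t)-p_v.
\]
This is a complex-linear form on $X$. As in Theorem~\ref{thm:forms}, let $K(F)$ be the common kernel of the $z_e$ with $e\in F$.

\begin{prop}\label{prop:kernel}
For every $F\subseteq E$ we have $\codim K(F)=f(F)$.
\end{prop}
\begin{proof}
Work in the graph $(V,F)$. If $(p,\lambda)\in K(F)$, then
\begin{equation}\label{eq:walk}
p_v=\Phi_\lambda(\rho(W))\,p_{b_j}\qquad\text{for every walk $W$ from $v$ to $b_j$.}
\end{equation}
In particular, $\Phi_\lambda(H_j)$ fixes $p_{b_j}$. Conversely, suppose we are given $\lambda\in L$ and a fixed point $p_{b_j}$ of each $\Phi_\lambda(H_j)$. Two walks $W,W'$ from $v$ to $b_j$ satisfy $\rho(W)^{-1}\rho(W')\in H_j$, so \eqref{eq:walk} defines $p_v$ unambiguously. Using a walk that begins with $e=vw\in F$ shows that $z_e(p,\lambda)=0$. So the points of $K(F)$ correspond bijectively to these choices of $\lambda$ and fixed points.

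If $\lambda$ does not vanish on $\Lambda(H_j)$, then $\Phi_\lambda(H_j)$ contains a nontrivial translation and has no fixed point. If it does vanish, then $\Phi_\lambda|_{H_j}$ factors through the cyclic group $H_j/\Lambda(H_j)\le\Z/k\Z$. In that case $\Phi_\lambda(H_j)$ is trivial when $H_j\le\Z^2$, and is generated by one nontrivial rotation otherwise. Its fixed set is accordingly the plane or a point, and has dimension $T(H_j)$.

The linear projection $K(F)\to L$ therefore has image $\{\lambda:\lambda|_{\Lambda(F)}=0\}$, and its kernel has dimension $\sum_jT(H_j)$. By Lemma~\ref{lem:rep},
\[
\dim K(F)=\rep(\Z^2)-\rep(\Lambda(F))+\sum_jT(H_j)=D-f(F).\qedhere
\]
\end{proof}

\section{Stresses}\label{sec:stresses}
In this section, $(z_e)_{e\in E}$ is any finite family of complex-linear forms on a finite-dimensional complex vector space $X$.

\subsection{Infinitesimal motions and stresses}
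For $e\in E$, define a symmetric real bilinear form on $X$ by
\[
B_e(x,u)=\re\bigl(\overline{z_e(x)}\,z_e(u)\bigr).
\]
This is the Euclidean inner product of the plane vectors $z_e(x)$ and $z_e(u)$. The functional $B_e(x,\cdot)$ is the differential of $\frac12|z_e|^2$ at $x$, and we call it the \emph{row} of $e$ at $x$. It is zero exactly when $z_e(x)=0$.

Let $F\subseteq E$. A \emph{stress} of $F$ at $x$ is a vector $\omega\in\R^F$ with $\sum_{e\in F}\omega_eB_e(x,\cdot)=0$. The space of \emph{infinitesimal motions} is
\[
\Mot(F,x)=\{u\in X:B_e(x,u)=0\text{ for all }e\in F\}.
\]
Since $z_e(ix)=iz_e(x)$ is perpendicular to $z_e(x)$, we always have
\begin{equation}\label{eq:trivial}
K(F)+\R\,ix\subseteq\Mot(F,x).
\end{equation}
The sum is direct, with $ix\neq0$, as soon as $z_e(x)\ne0$ for some $e\in F$.

We say that $F$ is \emph{independent at $x$} if its rows at $x$ are linearly independent, and \emph{independent} if this holds for some $x$. The minors of the matrix of rows are polynomials in $x$, so an independent set is independent at all points of a dense open subset of $X$. A \emph{circuit} is a minimal set that is not independent.

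\subsection{The motions of a circuit}

\begin{prop}\label{prop:circuit}
Every circuit $C$ satisfies $|C|\ge\codim K(C)$.
\end{prop}
\begin{proof}
If $C=\{e\}$, then $z_e=0$ and $K(C)=X$. So assume $|C|\ge2$. Choose a point $x$ at which all proper subsets of $C$ are independent. In particular, $z_e(x)\ne0$ for all $e\in C$.

Fix $e_0\in C$. At every $x'$ near $x$, the set $C\setminus\{e_0\}$ is independent and $C$ is not. So $C$ has a unique stress $\omega(x')$ at $x'$ with $\omega_{e_0}(x')=1$, and by Cramer's rule it depends smoothly on $x'$. The stress $\omega=\omega(x)$ spans the stresses of $C$ at $x$. By the choice of $x$, it has no zero entry.

Let $u\in\Mot(C,x)$. For all $x'$ near $x$ we have
\[
\sum_{e\in C}\omega_e(x')\,B_e(x',u)=0.
\]
Differentiate this identity at $x'=x$ in a direction $y$, keeping $u$ fixed. The derivative of $\omega_e$ is multiplied by $B_e(x,u)=0$, so what remains is
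\begin{equation}\label{eq:shared}
\sum_{e\in C}\omega_e\,B_e(y,u)=0\qquad\text{for all }y\in X.
\end{equation}

Since $z_e(u)$ is perpendicular to $z_e(x)\ne0$, there are real numbers $\theta_e$ with $z_e(u)=i\theta_ez_e(x)$. Then
\[
B_e(iy,u)=\re\bigl(\overline{iz_e(y)}\;i\theta_ez_e(x)\bigr)=\theta_eB_e(x,y).
\]
Replacing $y$ by $iy$ in \eqref{eq:shared} therefore gives
\[
\sum_{e\in C}\theta_e\omega_e\,B_e(x,y)=0\qquad\text{for all }y\in X.
\]
So $(\theta_e\omega_e)_{e\in C}$ is a stress at $x$, and it equals $\theta\omega$ for some $\theta\in\R$. As no $\omega_e$ is zero, $\theta_e=\theta$ for every $e\in C$. This says that $u-\theta\,ix\in K(C)$.

Together with \eqref{eq:trivial}, this proves $\Mot(C,x)=K(C)\oplus\R\,ix$. The rows of $C$ at $x$ have rank $|C|-1$, so
\[
|C|-1=\codim\Mot(C,x)=\codim K(C)-1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forms}}
Suppose that $E$ is independent at $x$, and let $F\subseteq E$ be nonempty. No $z_e(x)$ vanishes, so \eqref{eq:trivial} gives
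\[
|F|=\codim\Mot(F,x)\le\codim K(F)-1.
\]
If $E$ is not independent, then it contains a circuit, and this circuit violates the inequality by Proposition~\ref{prop:circuit}.\qed

\section{Rigidity}\label{sec:rigidity}

\subsection{Generic and infinitesimal rigidity}\label{sec:generic}
We return to the space $X$ and the forms $z_e$ of Section~\ref{sec:forms}. Let $X^\circ\subseteq X$ be the dense open set on which $\lambda$ is nondegenerate. Call a realization \emph{normalized} if its representation is some $\Phi_\lambda$. Such a realization is determined by $\lambda$ and the positions of the chosen lifts $\tilde v$, and $z_e$ is the vector along one bar in the orbit $e$. So the normalized realizations form the space
\[
\mathcal R'=\{x\in X^\circ:|z_e(x)|^2=\ell_e^2\text{ for all }e\in E\}.
\]
Lemma~\ref{lem:normal} gives a continuous retraction $\mathcal R\to\mathcal R'$ that sends each realization to a congruent one. Hence it suffices to consider normalized realizations, and $x\in\mathcal R'$ is rigid if and only if all points of $\mathcal R'$ near $x$ are congruent to $x$.

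The \emph{rank at $x$} is the rank of the rows $B_e(x,\cdot)$, $e\in E$. As in \cite[Section 5.2]{MT14}, $x$ is \emph{generic} if this rank takes its maximum value over $X$. The other points form a proper algebraic subset of $X$.

\begin{lemma}\label{lem:AR}
Let $x\in\mathcal R'$. If the rank at $x$ is $N$, then $x$ is rigid. If $x$ is generic and rigid, then the rank at $x$ is $N$.
\end{lemma}
\begin{proof}
We first find the nearby points congruent to an arbitrary $x=(p,\lambda)\in X^\circ$. An orientation-reversing isometry reverses the orientation of the basis $\lambda(t_1),\lambda(t_2)$, so it cannot produce a point near $x$. An isometry $\xi\mapsto a\xi+b$ with $|a|=1$ keeps $x$ normalized exactly when $k=1$ or $b=0$. It then sends $x$ to $((ap_v+b)_{v\in V},a\lambda)$. Since $\lambda\ne0$, these images form an embedded copy $O$ of $S^1\times\C$ if $k=1$, and of $S^1$ otherwise. In both cases $\dim O=T(\Gamma)+1=D-N$.

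The functions $|z_e|^2$ are constant on $O$. So the rank is at most $N$ throughout $X^\circ$, and by density throughout $X$. In particular, a point of rank $N$ is generic.

Now let $x\in\mathcal R'$ be generic, of rank $q$. The rank is constant near $x$. By the constant rank theorem, $\mathcal R'$ is near $x$ a manifold of dimension $D-q$. The point $x$ is rigid if and only if this manifold coincides near $x$ with its submanifold $O$. That happens if and only if $q=N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\mainthm*
\begin{proof}
Let $x\in\mathcal R'$ be generic. By Theorem~\ref{thm:forms} and Proposition~\ref{prop:kernel}, the inequalities \eqref{eq:sparse} hold if and only if $E$ is independent. By genericity, this is equivalent to $E$ being independent at $x$.

Suppose that $(G,\bgamma)$ is $\Gamma$-colored-Laman. Then the rank at $x$ is $m=N$, so $x$ is rigid by Lemma~\ref{lem:AR}. If we delete an edge, the remaining rows are still independent at $x$. So $x$ is generic for the smaller graph and has rank $N-1$ there. By the same lemma, it is no longer rigid.

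Conversely, suppose that $x$ is minimally rigid. By Lemma~\ref{lem:AR}, the rank at $x$ is $N$. If the rows at $x$ were dependent, we could delete an edge without lowering the rank, and $x$ would remain rigid. So $E$ is independent at $x$, which gives both $m=N$ and \eqref{eq:sparse}.
\end{proof}

\subsection{Remark on generic lengths}\label{sec:sard}
The introduction of \cite{MT14} also describes genericity as a condition on the length vector $\ell\in\R^m$. That reading is covered as well. The semialgebraic Sard theorem \cite[Theorem 9.6.2]{BCR} implies that the critical values of a polynomial map $\R^a\to\R^b$ lie in a proper algebraic subset of $\R^b$. Apply it to $x\mapsto(|z_e(x)|^2)_{e\in E}$. For $\ell$ outside a proper algebraic subset of $\R^m$, every realization then has rank $m$. So every realization is generic, and Theorem~\ref{thm:main} applies to it.

\section{Direction networks}\label{sec:directions}
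Malestein and Theran deduce Theorem~\ref{thm:main} from a result on direction networks \cite[Theorem 2]{MT14}. We did not need that result, but it follows quickly from what we have proved.

A \emph{direction network} prescribes a direction $d_e\in\C\setminus\{0\}$ for each edge of $(G,\bgamma)$ in place of a length, and allows degenerate lattices. Up to translation, its realizations are the points of the real subspace
\[
S(d)=\{x\in X:\im\bigl(\overline{d_e}\,z_e(x)\bigr)=0\text{ for all }e\in E\}.
\]
A realization $x=(p,\lambda)$ is \emph{faithful} if $\lambda\ne0$ and no $z_e(x)$ vanishes.

\begin{theorem}\label{thm:directions}
For $d$ outside a proper real algebraic subset of $\C^E$, the following are equivalent: $(G,\bgamma)$ is $\Gamma$-colored-Laman; and there is exactly one faithful realization, up to translations and nonzero real scalings.
\end{theorem}
\begin{proof}
Define $\Psi:X\times\R^E\to\C^E$ by $\Psi(x,\alpha)=(\alpha_ez_e(x))_{e\in E}$. By the Sard theorem quoted in Section~\ref{sec:sard}, we may assume that $d$ is not a critical value of $\Psi$.

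Suppose that $x\in S(d)$ is faithful. Then $d=\Psi(x,\alpha)$ with every $\alpha_e\ne0$, and the differential
\[
(u,\beta)\longmapsto(\alpha_ez_e(u)+\beta_ez_e(x))_{e\in E}
\]
is onto. So the components of the $z_e(u)$ perpendicular to the $z_e(x)$ can be prescribed freely. Replacing $u$ by $iu$, so can the parallel components. This means that $E$ is independent at $x$. Hence \eqref{eq:sparse} holds, and $S(d)=i\Mot(E,x)$ has dimension $D-m$.

The faithful points are open in $S(d)$. The real multiples of $x$, together with their translates when $k=1$, form a subspace of dimension $D-N$. So $x$ is unique up to translation and scaling if and only if $m=N$.

It remains to show that a $\Gamma$-colored-Laman graph has a faithful realization for generic $d$. Choose $x^0\in X^\circ$ at which $E$ is independent, and put $d^0_e=z_e(x^0)$. Since $S(d^0)=i\Mot(E,x^0)$, the $m$ equations defining $S(d^0)$ are independent. Cramer's rule then gives a solution $x(d)\in S(d)$ that is rational in the real coordinates of $d$ and has $x(d^0)=x^0$. This solution is defined and faithful at $d^0$, and hence outside a proper algebraic subset.
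\end{proof}

\end{document}
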